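# Universal convergence of moving averages: an exact criterion in every isomorphism class

Claude

*Autonomous unpublished manuscript*

**Abstract.** Adams and Rosenblatt asked, for a given integrable function $f$, when there is an ergodic transformation for which all moving averages of $f$ converge almost everywhere. We give a necessary and sufficient condition. For lengths $L_n\ge n^{1/q}$, a mean-zero $f$ admits such a transformation exactly when it is distributed as the difference of two identically distributed $L^q$ random variables. The transformation can then be chosen isomorphic to any prescribed nonatomic ergodic system. Otherwise every ergodic transformation has an almost everywhere unbounded moving average. Under a mild tail condition, the criterion is the convergence of an explicit integral.

## 1. Introduction

Throughout, $(X,\mu)$ is a standard nonatomic probability space, and $f\in L^1(\mu)$ is real, nonzero and has mean zero. An *automorphism* is an invertible measure-preserving map of such a space. Null sets are ignored, and $\sim$ denotes equality in distribution. For $n\ge1$ put
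$$S_n^Tf=\sum_{i=0}^{n-1}f\circ T^i,\qquad A_n^Tf=\frac1nS_n^Tf,\qquad S^T_{-n}f=-(S^T_nf)\circ T^{-n},\qquad S_0^Tf=0 .$$
A *moving average* is a sequence $(A^T_{L_n}f)\circ T^{v_n}$ with $v_n\in\mathbb Z$ and $L_n\to\infty$.

A *rate* is a nondecreasing sequence $\ell$ with $1\le\ell_n\to\infty$. An ergodic $T$ is *$\ell$-universal for $f$* if every moving average with $L_n\ge\ell_n$ converges a.e. The rate is *doubling* if $\sup_n\ell_{2n}/\ell_n<\infty$. Let $\mathcal E_\ell$ be the class of random variables $U$ such that
$$\sum_n P(|U|>\varepsilon\ell_n)<\infty\quad\text{for all }\varepsilon>0 .$$
For $\ell_n=n^{1/q}$, where $0<q<\infty$, this class is $L^q$.

### Previous results

The best results we know on this problem are those of Adams and Rosenblatt [2].

* If $f$ is bounded, some Bernoulli automorphism is $n^\alpha$-universal for $f$ for all $\alpha>1/2$ [2, Theorem 5.10].
* If $f\in L^{q+1}$, some ergodic automorphism is $n^{1/q}$-universal for $f$ [2, Corollary 9.2]. This rests on their theorem [1] that such an $f$ equals $g\circ T-g$ with $T$ ergodic and $g\in L^q$. The isomorphism class of $T$ is not prescribed.
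* For a special family of step functions $f\ge-1$ outside $L^{q+1}$, whose positive values grow superpolynomially, every ergodic automorphism has a moving average with $L_n\ge n^{1/q}$ and positive upper limit [2, Theorem 8.1].

At the level of distributions, Maccheroni, Marinacci, Wang and Wu [7] showed that $f\in L^{q+1}$ implies $f\sim V-U$ with $U\sim V\in L^q$. Whitmeyer [11] recently gave an explicit representation of every mean-zero law as a difference of identically distributed variables.

For bounded $f$ and fixed $T$, Volný and Weiss [10] showed that deviation probabilities of order $n^{-q}$ roughly correspond to uniform approximability by coboundaries with $L^q$ transfer functions. They also treated exponential decay. Halász [6] constructed, in every ergodic system, centered indicator functions whose sums grow arbitrarily slowly.

### New results

**Theorem A.** *For a doubling rate $\ell$, the following are equivalent.*

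* (a) *Some ergodic automorphism of $X$ is $\ell$-universal for $f$.*
* (b) *Every ergodic automorphism has an isomorphic copy on $X$ that is $\ell$-universal for $f$.*
* (c) *$f=g\circ T-g$ for some ergodic automorphism $T$ and some $g\in\mathcal E_\ell$.*
* (d) *$f\sim V-U$ for some identically distributed, possibly dependent, $U,V\in\mathcal E_\ell$.*

*If these conditions fail for $\ell_n=n^{1/q}$, then every ergodic $T$ has a moving average with $L_n\ge n^{1/q}$ and*
$$\limsup_n\,|(A^T_{L_n}f)\circ T^{v_n}|=\infty\quad\text{a.e.}$$
*If $d=1/q$ is an integer, one can take $L_n=n^d$.*

To make the criterion explicit, let $m_f=\int f^+d\mu$ and $M_\pm(t)=\int_{\{\pm f>t\}}|f|\,d\mu$. Let $a,b$ be the positive nonincreasing functions on $(0,m_f)$ for which $\{a>t\}$ and $\{b>t\}$ have lengths $M_+(t)$ and $M_-(t)$. Define
$$I_q(f)=\int_0^{m_f}\Big(\frac{a(s)^q}{b(s)}+\frac{b(s)^q}{a(s)}\Big)ds .$$

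**Theorem B.** *Let $\ell_n=n^{1/q}$. If $I_q(f)<\infty$, in particular if $f\in L^{q+1}$, then* (a)–(d) *hold. Conversely,* (a)–(d) *imply $I_q(f)<\infty$ provided that, for some $K>1$ and both signs,*
$$\mu(\pm f>Kt)\le\tfrac12\,\mu(\pm f>t)\quad\text{for all large }t. \tag{R}$$
*Moreover:*

1. *If $f$ is bounded below or above, then* (a)–(d) *hold if and only if $f\in L^{q+1}$.*
2. *If $f\sim-f$, they hold if and only if $f\in L^q$.*
3. *If $\mu(f>t)\asymp t^{-\alpha}$ and $\mu(f<-t)\asymp t^{-\beta}$ as $t\to\infty$, with $1<\alpha\le\beta$, they hold if and only if $q<\beta(\alpha-1)/(\beta-1)$.*

Thus [2, Theorem 8.1] extends to every $f\notin L^{q+1}$ that is bounded below, with upper limit $+\infty$. For $L_n\ge n$, the threshold in part 3 is $\alpha+1/\beta>2$.

Independence of the isomorphism class holds for arbitrary lengths, because of the following pointwise comparison.

**Theorem C.** *Let $R$ be an ergodic automorphism of $(\Omega,P)$, and let $F\sim f$ be a function on $\Omega$. For every ergodic automorphism $Q$ there are an isomorphic copy $T$ of $Q$ on $X$, a measure-space isomorphism $\theta:\Omega\to X$, and constants $\varepsilon_n\to0$ such that*
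$$|A_n^Tf|\circ\theta\le|A_n^RF|+\varepsilon_n\quad\text{a.e., for all }n\ge1 .$$

As noted in [2, §5.3], a given $f$ need not generate an i.i.d. process under any $T$. Theorem C shows that in every isomorphism class it generates a process whose averages are, up to a uniform $o(1)$, no larger than the i.i.d. ones.

**Theorem D.** *Let $f$ be bounded, and let $0\le\rho_n\to\infty$. Every ergodic automorphism has an isomorphic copy $T$ on $X$ with*
$$\|S_n^Tf\|_\infty\le42\|f\|_\infty+\rho_n\quad\text{for all }n\ge1 .$$

With $\rho_n=o(n)$, all moving averages converge uniformly, however slowly $L_n\to\infty$. This strengthens [2, Theorem 5.10] and extends Halász's result to every prescribed bounded function.

The term $\rho_n$ cannot be replaced by a constant. If $f=1_E-\frac12$ has uniformly bounded sums, then $g=-\limsup_n S_n^Tf$ solves $f=g\circ T-g$. So $e^{2\pi ig}$ has eigenvalue $-1$, and $T$ is not weakly mixing.

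Finally, we identify the good functions for a fixed automorphism.

**Theorem E.** *Let $\ell$ be doubling. An ergodic $T$ is $\ell$-universal for $f$ if and only if, for every $\varepsilon>0$, there is $g\in\mathcal E_\ell$ with $\|f-(g\circ T-g)\|_\infty\le\varepsilon$.*

## 2. Tools

We use Rokhlin's lemma and the fact that sets of equal measure in standard nonatomic spaces are isomorphic. By Lyapunov's convexity theorem, a set has subsets of every smaller positive measure on which a given integrable function has the same mean. We also use four published results.

* **Sawyer's lemma** ([8]; [2, Lemma 4.6]). If $T$ is ergodic and $\sum\mu(E_n)=\infty$, there are integers $v_n$ such that, for a.e. $x$, $T^{v_n}x\in E_n$ infinitely often.
* **Alpern's theorem** [3, 4]. Let $Q$ be an aperiodic automorphism and $(\pi_k)_{k\ge1}$ a probability vector with $\gcd\{k:\pi_k>0\}=1$. Then the space is a disjoint union of Rokhlin towers for $Q$, the $k$th having height $k$ and measure $\pi_k$.
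* **The bounded coboundary theorem**, an ergodic form of Kwapień's theorem ([1, Theorem 1.1]; [5]). Every bounded mean-zero function equals $g\circ T-g$ for some ergodic automorphism $T$ and some bounded $g$.
* **The Hardy–Littlewood theorem** [9, Chapter 2]. If $s>2^d$, the number $r_s(L)$ of ordered representations of $L$ as a sum of $s$ positive $d$th powers satisfies $r_s(L)\asymp L^{s/d-1}$ for large $L$. The case $d=1$ is elementary. This result is needed only for the last sentence of Theorem A.

For a fixed ergodic $T$ we drop the superscript and write
$$p_\varepsilon(t)=\sup_{L\ge t}\mu(|A_Lf|>\varepsilon).$$
The next lemma is essentially [2, Propositions 4.5 and 4.9].

**Lemma 1.** *$T$ is $\ell$-universal for $f$ if and only if $\sum_np_\varepsilon(\ell_n)<\infty$ for all $\varepsilon>0$. If this series diverges for every $\varepsilon>0$, then some moving average with $L_n\ge\ell_n$ is a.e. unbounded. The corresponding statements hold for prescribed lengths $L_n\to\infty$, with $\mu(|A_{L_n}f|>\varepsilon)$ in place of $p_\varepsilon(\ell_n)$.*

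*Proof.* Sufficiency follows from the Borel–Cantelli lemma.

If the series diverges for some $\varepsilon$, choose $L_n\ge\ell_n$ with $\mu(|A_{L_n}f|>\varepsilon)\ge p_\varepsilon(\ell_n)/2$. Sawyer's lemma gives a moving average whose absolute value a.e. exceeds $\varepsilon$ infinitely often. It tends to $0$ in $L^1$, so it diverges a.e.

If the series diverges for every $\varepsilon$, choose $K_n\to\infty$ so slowly that $\sum p_{K_n}(\ell_n)=\infty$, and argue in the same way. The proof for prescribed lengths is identical. ∎

## 3. A fixed automorphism

**Proposition 2.** *Let $T$ be ergodic, $\ell$ doubling and $\varepsilon>0$. Assume that either*

* (i) *$\sum_np_\delta(\ell_n)<\infty$ for all $\delta>0$, or*
* (ii) *$\ell_n=n^{1/q}$ and $\sum_np_\varepsilon(\ell_n)<\infty$.*

*Then $\|f-(g\circ T-g)\|_\infty\le16\varepsilon$ for some $g\in\mathcal E_\ell$.*

*Proof.* Let $N_j=\#\{n:\ell_n\le2^j\}$, and choose an integer $r\ge1$ with $\ell_{2n}\le2^r\ell_n$ for all $n$. For any nonincreasing $p\ge0$,
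$$\sum_{j\ge0}N_j\,p(2^j)\le\sum_n\sum_{i\ge0}p(2^i\ell_n)\le r\sum_{i\ge0}\sum_np(\ell_{2^in})\le2r\sum_np(\ell_n).$$
Hence there are $\varepsilon_j\in(0,\varepsilon]$ with
$$\sum_jN_j\,p_{\varepsilon_j}(2^j)<\infty. \tag{1}$$
In case (i) we take $\varepsilon_j\to0$, by a diagonal argument. In case (ii) we take $\varepsilon_j=\varepsilon$.

For $k\ge0$, let $D_k(x)$ be the $2^k$th largest of the $3\cdot2^k$ numbers $|S_mf(x)|$ with $2^k<m\le2^{k+2}$. Markov's inequality, applied to the number of these $m$ with $|A_mf|>\delta$, gives
$$\mu(D_k>\delta2^{k+2})\le3p_\delta(2^k). \tag{2}$$

Let $1\le L\le2^k$. There are at least $2^{k+1}$ integers $m$ such that both $m$ and $m-L$ lie in $(2^k,2^{k+2}]$. Fewer than $2^k$ of them satisfy $|S_mf(x)|>D_k(x)$. Fewer than $2^k$ satisfy $|S_{m-L}f(T^Lx)|>D_k(T^Lx)$. Using one of the remaining $m$ in the identity $S_Lf(x)=S_mf(x)-S_{m-L}f(T^Lx)$, we get
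$$|S_Lf(x)|\le D_k(x)+D_k(T^Lx). \tag{3}$$

Let $\kappa(x)$ be the least $k\ge0$ such that $D_j(x)\le\varepsilon_j2^{j+2}$ for all $j\ge k$. By (1) and (2), $\kappa$ is finite a.e. and
$$\sum_n\mu(2^\kappa>2\ell_n)\le3\sum_jN_j\,p_{\varepsilon_j}(2^j)<\infty .$$
Put $H=8\varepsilon_\kappa2^\kappa$. Then $H\in\mathcal E_\ell$. In case (i) this holds because $H\le\max(C_\delta,\delta2^\kappa)$ for each $\delta>0$ and a suitable constant $C_\delta$. In case (ii) it holds because $2^\kappa\in L^q$.

Apply (3) with $k=\max\{\lceil\log_2L\rceil,\kappa(x),\kappa(T^Lx)\}$. This bounds $|S_Lf(x)|$ by $8\varepsilon_k2^k$, so
$$|S_Lf(x)|\le16\varepsilon|L|+H(x)+H(T^Lx). \tag{4}$$
By symmetry, (4) holds for all $L\in\mathbb Z$.

As in McShane's formula for extending Lipschitz functions, define
$$G(x)=\inf_{L\in\mathbb Z}\big\{S_Lf(x)+16\varepsilon|L|+H(T^Lx)\big\}.$$
Taking $L=0$ gives $G\le H$, and (4) gives $G\ge-H$. Also
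$$f(x)+G(Tx)=\inf_{L\in\mathbb Z}\big\{S_Lf(x)+16\varepsilon|L-1|+H(T^Lx)\big\},$$
which is within $16\varepsilon$ of $G(x)$. Take $g=-G$. ∎

**Proof of Theorem E.** Necessity follows from Lemma 1 and Proposition 2. Conversely, if $\|f-(g\circ T-g)\|_\infty\le\varepsilon$, then $p_{3\varepsilon}(\ell_n)\le2\mu(|g|>\varepsilon\ell_n)$, and Lemma 1 applies. ∎

**Lemma 3.** *Let $d\ge1$ be an integer and put $\alpha_n=\mu(|A_{n^d}f|>\varepsilon)$. If $\sum\alpha_n<\infty$, then $\sum_kp_\varepsilon(k^d)<\infty$.*

*Proof.* Let $s=2^d+2$. For large $L$, choose a representation $L=n_1^d+\dots+n_s^d$ uniformly at random. The probability that $n_i=n$ is
$$r_{s-1}(L-n^d)/r_s(L)\le CL^{-1/d}.$$
With $c=1/(2sC)$, the event that all $n_i\ge cL^{1/d}$ therefore has probability at least $1/2$.

For each representation, $A_Lf$ is a convex combination of translates of the $A_{n_i^d}f$. Hence $\mu(|A_Lf|>\varepsilon)\le\sum_i\alpha_{n_i}$. Averaging over the event above gives
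$$\mu(|A_Lf|>\varepsilon)\le2sCL^{-1/d}\sum_{cL^{1/d}\le n\le L^{1/d}}\alpha_n\le2sC\sum_{n\ge cL^{1/d}}\frac{\alpha_n}n .$$
So $p_\varepsilon(k^d)\le2sC\sum_{n\ge ck}\alpha_n/n$ for large $k$, and this is summable in $k$. ∎

## 4. From approximate to exact coboundaries

A bounded error in the coboundary equation can be removed by changing the automorphism.

**Proposition 4.** *Let $U,V,F$ be random variables on a common probability space such that $U\sim V$, $F\sim f$, and $F-(V-U)$ is bounded. Then there are an ergodic automorphism $T$ of $X$, a measurable $g$ and a constant $C$ such that*
$$f=g\circ T-g,\qquad\mu(|g|>2t+C)\le C\,P(|U|>t)\quad(t\ge0).$$
*In particular, $U\in\mathcal E_\ell$ implies $g\in\mathcal E_\ell$.*

*Proof.* **Step 1: decomposition into cycles.** By splitting the level sets of $\lfloor f\rfloor$, we obtain $u,v:X\to\mathbb Z$ with
$$(u,v,\lfloor f\rfloor)\sim(\lfloor U\rfloor,\lfloor V\rfloor,\lfloor F\rfloor).$$
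Then $u\sim v$, and $e=f-(v-u)$ satisfies $|e|\le K$ for some $K>0$.

Give the directed edge $(i,j)$ on the vertex set $\mathbb Z$ the weight $\mu(u=i,v=j)$. The total weight is finite, and inflow equals outflow at every vertex. Enumerate the finite simple directed cycles, including loops, and subtract the largest possible multiple of each in turn.

The limiting remainder is still balanced and has no cycle in its support. It must be zero. Indeed, if $(i,j)$ had positive weight, the set of vertices reachable from $j$ along positive edges would exclude $i$. That set would have positive inflow and no outflow, contradicting the sum of the balance equations over it.

The weights are therefore a countable sum of weighted cycles. Split the sets $\{u=i,v=j\}$ accordingly. This partitions $X$ into towers $X_1,X_2,\dots$, one for each cycle. Each tower has finitely many levels of equal measure. The functions $u,v$ are constant on each level, and the value of $v$ on a level equals the value of $u$ on the next, cyclically.

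In each tower choose the bottom level to minimize $|u|$, and join consecutive levels by isomorphisms. Then $v-u$ sums to zero along each fibre. Note that $f$ is bounded on each tower.

**Step 2: correcting the drift.** Choose $c\in(0,1)$ so that both sets $\{c\le\pm f\le1/c\}$ have positive measure, and let $J=\lceil K/c\rceil$. Choose $k$ so large that, with $X'=\bigcup_{i>k}X_i$, both sets
$$W^\pm=\{c\le\pm f\le1/c\}\setminus X'$$
have measure greater than $J\mu(X')$.

We lengthen the fibres of $X'$ by inserting points of $W^\pm$. Moving up a fibre, define the *running error* as the sum of $e$ over the original points passed, plus the sum of $f$ over the inserted points passed. After each original point, insert unused points of $W^-$ while the error exceeds $1/c$, and unused points of $W^+$ while it is below $-1/c$. An insertion preserves the sign of the error and reduces its absolute value by at least $c$. So at most $J$ insertions follow each original point, and the error never exceeds $K+1/c$ in absolute value.

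To do this measurably, treat the towers and their levels in order. Perform each insertion simultaneously on the set of fibres that need it, using a measure-preserving injection from the corresponding subset of the base into the unused part of $W^\pm$. The total demand is at most $J\mu(X')$, so neither supply is exhausted.

Call the lengthened fibres *blocks*, and make each unused point of $X\setminus X'$ a block of length one. The blocks partition $X$, and the sums of $f$ over blocks are uniformly bounded.

Let $s(x)$ be the sum of $f$ over the block of $x$, up to and including $x$. In a lengthened fibre with first point $x_0$, let $x'$ be the last original point at or before $x$. Then
$$|s(x)|\le|v(x')-u(x_0)|+K+1/c\le2|v(x')|+K+1/c .$$
Each $x'$ accounts for at most $J+1$ points, and $s$ is bounded on the remaining blocks. So, for some constant $C'$,
$$\mu(|s|>2t+C')\le(J+1)\,\mu(|v|>t+1)\le(J+1)\,P(|U|>t). \tag{5}$$

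**Step 3: joining the blocks.** We use the extension device of [1]. Let $B$ be the set of first points of blocks, and let $\sigma(x_0)$ be the sum of $f$ over the block of $x_0\in B$. Then $\sigma$ is bounded and $\int_B\sigma\,d\mu=\int f\,d\mu=0$. The bounded coboundary theorem gives $\sigma=g_B\circ T_B-g_B$, with $T_B$ ergodic on $B$ and $g_B$ bounded.

Let $T$ send each point to the next point of its block, and send the last point of the block of $x_0$ to $T_Bx_0$. This is an automorphism. Every orbit meets $B$, and the first-return map is $T_B$, so $T$ is ergodic.

For $x$ in the block of $x_0$, put $g(x)=g_B(x_0)+s(x)-f(x)$. Then $g(Tx)=g_B(x_0)+s(x)$, including at the last point of the block. Thus $g\circ T-g=f$, and (5) gives the tail bound. ∎

## 5. Placing a bounded function in a prescribed system

Let $Q$ be an ergodic automorphism of $(Y,\nu)$. To *cut the orbits at* a set of positive measure means to divide them into finite blocks, each running from one visit to the set until just before the next. An integrable function that sums to zero on every block has integral zero.

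**Lemma 5.** *Let $Z\subset Y$ and $W\subset X$ have equal measure, and suppose $|f|\le M$ on $W$. Let $W=W^+\sqcup W^-$, where $W^\pm$ have positive measure and $f$ has mean $c_\pm$ on $W^\pm$, with $c_-<c_+$. Let $\tau$ be a measurable function on $Z$ with values in a compact subset of $(c_-,c_+)$ and with $\int_Z\tau\,d\nu=\int_Wf\,d\mu$. If $0\le\rho_n\to\infty$, then there is an isomorphism $\phi:Z\to W$ such that*
$$\big\|S_n^Q\big((f\circ\phi-\tau)1_Z\big)\big\|_\infty\le42M+\rho_n\quad\text{for all }n\ge1 .$$

*Proof.* We define $\phi$ in stages. Each stage leaves a sparse set of points unassigned and moves the accumulated error onto them.

Choose $\gamma>0$ with $c_-+\gamma\le\tau\le c_+-\gamma$. Choose integers $0=K_0<K_1<K_2<\cdots$ such that
$$\sum_{j\ge1}\frac{10M}{K_j}<\gamma,\qquad\rho_n\ge40Mj\ \text{ for }n>K_j .$$
Rokhlin's lemma for induced maps gives sets $Z=Z_0\supset Z_1\supset\cdots$ of positive measure such that return times to $Z_j$, under the map induced on $Z_{j-1}$, are at least $K_j$. In particular $\nu(Z_j)\to0$.

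After stage $j$ we will have the following.

* The map $\phi$ is an isomorphism from $Z\setminus Z_j$ onto $W\setminus(W_j^+\cup W_j^-)$. Here $W_j^\pm\subset W^\pm$ have positive measure, and $f$ has mean $c_\pm$ on $W_j^\pm$.
* There is a function $\tau_j$ on $Z_j$ with $\int_{Z_j}\tau_j=c_+\mu(W_j^+)+c_-\mu(W_j^-)$. For $j\ge1$ it satisfies $|\tau_j-\tau_{j-1}|\le10M/K_{j+1}$ on $Z_j$.

Start with $W_0^\pm=W^\pm$ and $\tau_0=\tau$. By the choice of the $K_j$, every $\tau_j$ takes values in $(c_-,c_+)$.

At stage $j\ge1$, cut the orbits at $Z_{j+1}$. Each block contains at least $K_{j+1}$ points of $Z_j$.

*Labelling.* In each block, run through the points $y$ of $Z_{j-1}\setminus Z_j$ in order. Put $c(y)=c_+$ if the sum of $c-\tau_{j-1}$ over the preceding such points is nonpositive, and $c(y)=c_-$ otherwise. All these partial sums lie in $[-2M,2M]$. Let $P^\pm$ be the set of points labelled $c_\pm$.

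We claim that $d_\pm=\mu(W^\pm_{j-1})-\nu(P^\pm)$ are both positive. In each block, divide the total of $c-\tau_{j-1}$ equally among the points of $Z_j$, and subtract these shares from $\tau_{j-1}$. The resulting function $\tau'$ on $Z_j$ is within $2M/K_{j+1}$ of $\tau_{j-1}$, so it takes values in $(c_-,c_+)$. The induction hypothesis gives
$$d_++d_-=\nu(Z_j),\qquad c_+d_++c_-d_-=\int_{Z_j}\tau'\,d\nu ,$$
and these equations force $d_\pm>0$.

*Assigning values.* Fix a sign. For $m\ge1$, let $P_m$ be the part of $P^\pm$ lying in blocks that contain exactly $m$ points of $P^\pm$. The first, second, …, $m$th such points form $m$ sets of equal measure.

By Lyapunov's theorem, choose disjoint sets $V_m\subset W^\pm_{j-1}$ with $\mu(V_m)=\nu(P_m)$ on which $f$ has mean $c_\pm$. Let $W_j^\pm$ be what remains of $W_{j-1}^\pm$. It has measure $d_\pm$, and $f$ has mean $c_\pm$ on it.

Split $V_m$ into $m$ pieces of equal measure according to increasing values of $f$. The oscillations of $f$ on these pieces add up to at most $2M$. The means of $f-c_\pm$ on the pieces lie in $[-2M,2M]$ and have sum zero. Reorder the pieces so that all partial sums of these means lie in $[-2M,2M]$. For this it suffices to follow each nonzero partial sum by a term of the opposite sign.

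Let $\phi$ map the set of $i$th points of $P_m$ isomorphically onto the $i$th piece. In every block, the initial sums of $f\circ\phi-c_\pm$ over $P^\pm$ are then at most $4M$ in absolute value.

*Passing on the error.* Combining the bounds for the labels and for the two signs, the initial sums of $f\circ\phi-\tau_{j-1}$ over $Z_{j-1}\setminus Z_j$ in a block are at most $10M$ in absolute value. Divide the block total equally among the points of $Z_j$ in the block, and subtract these shares from $\tau_{j-1}$. This defines $\tau_j$, with $|\tau_j-\tau_{j-1}|\le10M/K_{j+1}$.

Let $h_j$ equal $f\circ\phi$ on $Z\setminus Z_j$, $\tau_j$ on $Z_j$, and $0$ off $Z$. Then $h_j-h_{j-1}$ sums to zero on each block. Hence $\int h_j=\int h_{j-1}$, which gives the required value of $\int_{Z_j}\tau_j$ and completes the stage. The initial sums of $h_j-h_{j-1}$ in a block are at most $20M$ in absolute value, so
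$$\|S_n^Q(h_j-h_{j-1})\|_\infty\le40M\quad\text{for all }n. \tag{6}$$

*Conclusion.* Since $\nu(Z_j)\to0$, the stages define an isomorphism $\phi:Z\to W$. Let $h=(f\circ\phi)1_Z$. The function $h-h_j$ is supported on $Z_j$ and bounded by $2M$. If $K_{j-1}<n\le K_j$, an orbit segment of length $n$ meets $Z_j$ at most once. Therefore (6) gives
$$\|S_n^Q(h-h_0)\|_\infty\le40Mj+2M\le42M+\rho_n .\qquad∎$$

**Proof of Theorem D.** Apply Lemma 5 with $Z=Y$, $W^+=\{f>0\}$, $W^-=\{f\le0\}$ and $\tau=0$. Put $T=\phi Q\phi^{-1}$. ∎

## 6. The comparison theorem

Functions with the same distribution need not be related by an isomorphism. The following approximation is enough for us.

**Lemma 6.** *Let $F\sim f$ be a function on a standard nonatomic probability space $(\Omega,P)$, and let $\Omega=\bigsqcup_{h\ge1}\Omega_h$. There is an isomorphism $\theta:\Omega\to X$ with $|f\circ\theta-F|\le1/h$ on $\Omega_h$ for every $h$.*

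*Proof.* Choose $0=h_0<h_1<\cdots$ so that $E_k=\bigcup_{h>h_k}\Omega_h$ has measure at most $2^{-k}$. Choose successively finer countable partitions $\mathcal D_k$ of $\mathbb R$ into intervals of length at most $1/h_{k+1}$. Call a map $\theta$ *$k$-accurate* at $\omega$ if $F(\omega)$ and $f(\theta\omega)$ lie in the same interval of $\mathcal D_k$. Since $F\sim f$, there is an everywhere $k$-accurate isomorphism $\psi_k$ for each $k$.

We construct isomorphisms $\theta_k$ that are $i$-accurate on $E_i$ for all $i\le k$, starting from $\theta_0=\psi_0$. Given $\theta_{k-1}$, the map $\psi_k\theta_{k-1}^{-1}$ sends $A=\theta_{k-1}E_k$ onto $A'=\psi_kE_k$. On $A$ it respects each cell $f^{-1}(I)$, $I\in\mathcal D_{k-1}$. Extend its restriction to $A$ to an automorphism $\pi$ of $X$ by mapping $A'\setminus A$ onto $A\setminus A'$ within each cell and fixing all other points. Then $\theta_k=\pi\theta_{k-1}$ has the required accuracy.

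The maps $\theta_k$ and $\theta_{k-1}$ differ on a set of measure at most $2^{1-k}$, and so do their inverses. By the Borel–Cantelli lemma, they stabilize a.e. to an isomorphism $\theta$ that is $k$-accurate on $E_k$ for every $k$. For $h_k<h\le h_{k+1}$, the error on $\Omega_h$ is at most $1/h_{k+1}\le1/h$. ∎

**Proof of Theorem C.** **Step 1: blocks with small end sums.** Apply Birkhoff's theorem to $R$ and $R^{-1}$, and then Egorov's theorem. This gives a set $B$ of positive measure and a finite nondecreasing sequence $w(n)=o(n)$ such that
$$|S^R_{\pm n}F|\le w(n)\quad\text{on }B,\text{ for all }n\ge0 .$$
Cut the $R$-orbits at $B$, and let $\Omega_h$ be the union of the blocks of length $h$. The sum of $F$ over an initial or terminal segment of a block, of length $n$, is at most $w(n)$ in absolute value. In particular $|F|\le2w(h)$ on $\Omega_h$.

Use the isomorphism $\theta$ of Lemma 6 to identify $\Omega$ with $X$. The sums of $f$ and $F$ over any segment of a block then differ by at most $1$.

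Let $W=\bigcup_{h\le N}\Omega_h$, a set on which $f$ is bounded. Put $W^+=W\cap\{f>0\}$ and $W^-=W\setminus W^+$. As $N\to\infty$, the means $c_+$ and $c_-$ of $f$ on these sets converge to a positive and a negative number. We can therefore fix $N$ so that
$$\mu(W)>\tfrac12,\qquad\frac{w(h)+1}h\le\tfrac12\min(c_+,-c_-)\quad\text{for all }h>N .$$

**Step 2: copying the long blocks.** By Alpern's theorem, the space $Y$ of $Q$ splits into towers of height $2h$ and measure $2\mu(\Omega_h)$, for $h>N$, together with a tower of height $1$ and measure $2\mu(W)-1>0$.

For $h>N$, let $\phi$ map the base of the tower of height $2h$ isomorphically onto $B\cap\Omega_h$. Extend $\phi$ to the lower half of that tower by $\phi(Q^iy)=R^i\phi(y)$ for $0\le i<h$.

Let $Z$ be the complement of all the lower halves, so that $\nu(Z)=\mu(W)$. If $f\circ\phi$ has sum $\sigma$ on the lower half of a fibre of height $2h$, put $\tau=-\sigma/h$ on the upper half of that fibre. Put $\tau=0$ on the tower of height $1$. Then
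$$c_-/2\le\tau\le c_+/2,\qquad\int_Z\tau\,d\nu=-\int_{X\setminus W}f\,d\mu=\int_Wf\,d\mu .$$
Let $f_0$ equal $f\circ\phi$ off $Z$ and $\tau$ on $Z$. Lemma 5 extends $\phi$ to an isomorphism $Y\to X$ with
$$\|S_n^Q(f\circ\phi-f_0)\|_\infty\le C+\sqrt n. \tag{7}$$

**Step 3: the estimate.** Put $\eta_n=\sup_{h\ge n}(w(h)+1)/h$, so that $\eta_n\to0$. Consider the orbit segment $y,Qy,\dots,Q^{n-1}y$.

If it lies inside the lower half of one fibre, then $|S_n^Qf_0(y)|\le|S_n^RF(\phi y)|+1$.

Suppose it does not. Complete fibres contribute zero to $S_n^Qf_0(y)$, and at most two fibres are met partially. In each of these, the segment meets the lower half in an initial or terminal segment, possibly empty. That part contributes at most $w(n)+1\le n\eta_n$ in absolute value. The upper half contributes at most $(w(h)+1)\min(1,n/h)\le n\eta_n$. Hence $|S_n^Qf_0(y)|\le4n\eta_n$.

Together with (7), this proves the theorem for $T=\phi Q\phi^{-1}$, with $\varepsilon_n=4\eta_n+(C+1+\sqrt n)/n$. ∎

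## 7. Proof of Theorem A

Theorem C with $F=f$, together with Lemma 1, gives (a)⇒(b). The converse is trivial.

If (a) holds, Theorem E gives $g\in\mathcal E_\ell$ with $f-(g\circ T-g)$ bounded. Proposition 4, applied to $(U,V,F)=(g,g\circ T,f)$, then gives (c). Theorem E also gives (c)⇒(a).

For (c)⇒(d), take $U=g$ and $V=g\circ T$. Proposition 4 gives (d)⇒(c).

Now suppose the conditions fail for $\ell_n=n^{1/q}$, and let $T$ be ergodic. If $\sum_np_\varepsilon(\ell_n)$ converged for even one $\varepsilon$, Propositions 2(ii) and 4 would give (c). So the series diverges for every $\varepsilon$. When $d=1/q$ is an integer, Lemma 3 shows that $\sum_n\mu(|A_{n^d}f|>\varepsilon)$ also diverges for every $\varepsilon$. Lemma 1 supplies the unbounded moving averages. ∎

## 8. Proof of Theorem B

By the definition of $a$ and $b$, every Borel function $\varphi\ge0$ satisfies
$$\int_{\{f\ne0\}}\varphi(f)\,d\mu=\int_0^{m_f}\Big(\frac{\varphi(a)}a+\frac{\varphi(-b)}b\Big)ds. \tag{8}$$

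**Sufficiency.** We use a mixture of circle rotations, as in [11], but pair positive and negative values monotonically, as in [1].

With probability $\mu(f=0)$ put $U=V=0$. Distribute the remaining probability over $s\in(0,m_f)$ with density $1/a+1/b$. Given $s$, let $U$ be uniform on $[0,a+b)$, and let $V=U+a$ modulo $a+b$. Then $U\sim V$. Given $s$, the difference $V-U$ equals $a$ with probability $b/(a+b)$ and equals $-b$ otherwise. By (8), $V-U\sim f$. Moreover,
$$E\,U^q\le\int_0^{m_f}(a+b)^q\Big(\frac1a+\frac1b\Big)ds\le2^{q+1}I_q(f).$$
So $I_q(f)<\infty$ implies (d).

The functions $a^q,b^q$ are nonincreasing and $1/a,1/b$ are nondecreasing. Chebyshev's integral inequality and (8) therefore give $I_q(f)\le m_f^{-1}\int|f|^{q+1}d\mu$.

**Necessity.** Suppose $f=g\circ T-g$. For every $1$-Lipschitz function $\psi$,
$$\Delta=\psi(g\circ T)-\psi(g)\quad\text{satisfies}\quad|\Delta|\le|f|,\qquad\int\Delta\,d\mu=0. \tag{9}$$
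The integral vanishes for bounded $\psi$ by invariance, and in general by truncation and dominated convergence.

Take $\psi(u)=\operatorname{sgn}(u)(|u|-t)^+$. Then $\Delta f\ge0$ and $|\Delta|\ge(|f|-2t)^+$. Also, $\Delta$ vanishes off $E=\{|g|>t\}\cup\{|g\circ T|>t\}$. Writing $G_\pm(t)=\int(\pm f-t)^+d\mu$, we obtain
$$\int_Ef^-d\mu\ge\int\Delta^-d\mu=\int\Delta^+d\mu\ge G_+(2t).$$
The least measure of a set on which $f^-$ has integral at least $s$ is attained by using the largest values of $f^-$. By (8), it equals $\lambda(s)=\int_0^sdu/b(u)\le1$. Thus
$$\lambda(G_+(2t))\le2\mu(|g|>t). \tag{10}$$

Under (R), for large $t$,
$$G_+(t/2)-G_+(Kt)\ge\tfrac t2\,\mu(f>t)+(K-1)t\,\mu(f>Kt)\ge Kt\,\mu(f>Kt).$$
Since $M_+(Kt)=G_+(Kt)+Kt\,\mu(f>Kt)$, this says that $M_+(Kt)\le G_+(t/2)$. If $g\in L^q$, then (10) gives
$$\int_0^{m_f}\frac{a^q}b\,ds=\int_0^\infty qt^{q-1}\lambda(M_+(t))\,dt<\infty .$$
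The same argument for $-f$ handles the other term of $I_q(f)$.

**The three cases.**

1. Suppose $f\ge-M$. Then $\lambda(s)\ge s/M$, so (c) and (10) give $\int_0^\infty t^{q-1}G_+(t)\,dt<\infty$. This means $f^+\in L^{q+1}$. The converse was proved above. If $f$ is bounded above, consider $-f$.
2. If $f\sim-f$, then $a=b$ and $I_q(f)=\int|f|^qd\mu$. Conversely, (c) implies $f\in L^q$.
3. Here (R) holds, and as $s\to0$ we have $a(s)\asymp s^{-1/(\alpha-1)}$ and $b(s)\asymp s^{-1/(\beta-1)}$. The integrand of $I_q(f)$ is integrable away from $0$ by (8), and is comparable to $a^q/b$ near $0$. So $I_q(f)<\infty$ exactly when $q/(\alpha-1)-1/(\beta-1)<1$. ∎

### Why a regularity condition is needed

Without (R), the answer can depend on arithmetic relations among the values of $f$. Take $q=1$ and $t_k=2^{4^k}$. For $k\ge1$ put $d_k=\sqrt{t_k}=t_{k-1}^2$ and $w_k=2^{-k}/t_k$.

Let both $f_1$ and $f_2$ take the value $t_k$ with probability $w_k$ for each $k\ge1$, and the value $-1$ with probability $\sum w_kd_k$. In addition, for each $k\ge1$:

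* $f_1$ takes the value $-(t_k-d_k)$ with probability $w_k$;
* $f_2$ takes the value $-t_k$ with probability $w_k(1-d_k/t_k)$.

Both functions vanish elsewhere and have mean zero. Their large atoms agree in position and mass up to factors $1+o(1)$.

For $f_1$, give weight $w_k$ to each edge of the cycle
$$0\to t_k\to d_k\to d_k-1\to\dots\to0,$$
and give the remaining mass to the loop at $0$. A random edge $(U,V)$ satisfies $U\sim V$, $V-U\sim f_1$ and $EU\le\sum w_k(t_k+d_k^2)=2$. So (d) holds. However, $a=t_k$ and $b\le t_{k-1}$ on an interval of length $w_kd_k$. Hence $I_1(f_1)\ge2^{-k}t_{k-1}\to\infty$, and (R) cannot be omitted from Theorem B.

Now suppose $f_2=g\circ T-g$. Apply (9) with $\psi'$ the indicator of $\{u:\operatorname{dist}(u,t_k\mathbb Z)>t_k/4\}$. On $\{|f_2|\ge t_k\}$ the values of $f_2$ are multiples of $t_k$, so $\Delta=f_2/2$ there. This set contributes at least $w_kd_k/2$ to $\int\Delta$. Elsewhere $|\Delta|\le t_{k-1}$, and $\Delta=0$ unless $|g|$ or $|g\circ T|$ exceeds $t_k/4$. Therefore
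$$\|g\|_1\ge\frac{t_k}4\,\mu\Big(|g|>\frac{t_k}4\Big)\ge\frac{t_kw_kd_k}{16\,t_{k-1}}=\frac{2^{-k}t_{k-1}}{16}\to\infty .$$
So $f_1$ satisfies the conditions of Theorem A for $\ell_n=n$, while $f_2$ does not.
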